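\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Non-existence of quasi-periodic solutions]{Non-existence of quasi-periodic solutions for one-dimensional Hamiltonian systems with unbounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that KAM theory for unbounded perturbations does not extend to multiple normal frequencies, even in one space dimension. For two-component nonlinear Schr\"odinger systems on the circle with an arbitrarily small term of positive order, subject to an open topological condition, a generic smooth forcing admits no quasi-periodic solution for any Diophantine forcing frequency. In the linear case every solution of the forced system is unbounded, and the unforced system is not reducible.
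\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}

KAM theory for Hamiltonian partial differential equations meets two classical difficulties: the normal frequencies may be multiple, and the perturbation may be unbounded. Each has been overcome separately. For bounded perturbations with multiple frequencies we refer to Bourgain \cite{Bo}, Chierchia--You \cite{CY}, Eliasson--Kuksin \cite{EK} and Berti--Bolle \cite{BB}.

Suppose that the normal frequencies grow like $j^d$ and the perturbation has order $\delta>0$. One is then led to the equation
\begin{equation}\label{hom}
-i\omega\cdot\partial_\varphi z+Ez+\mu(\varphi)z=g(\varphi),\qquad \varphi\in\T^\nu,
\end{equation}
with a large variable coefficient $\mu$. Kuksin \cite{K1,K2} estimated its solution and obtained a KAM theorem for $\delta<d-1$; see also \cite{KP,BG}. Liu and Yuan \cite{LY1,LY2} reached $\delta=d-1$. As Gao and Liu \cite{GL} point out, these estimates hold only for scalar $\mu$, and this confines the general theorems to simple normal frequencies.

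Multiple frequencies have been treated under additional structure. One can use momentum conservation \cite{LY3} or a splitting of the double eigenvalues \cite{GL}. For scalar unknowns one can use the regularization method of Baldi--Berti--Montalto \cite{BBM}; see \cite{FP,Fe,FGN,BFPT}. Time-periodic solutions were obtained by Gao--Zhang \cite{GZ} for coupled KdV equations and by You--Yuan \cite{YY} on higher dimensional tori. There remains the general question:

\smallskip
\emph{Does the KAM theorem for unbounded perturbations hold when the normal frequencies have bounded multiplicity?}
\smallskip

We show that it does not, however strong the dispersion and however small the positive order of the perturbation.

Let $\T=\R/2\pi\Z$, $D=-i\partial_x$, $\nu\ge2$. Let $d\ge2$ be even and $\delta\in\{1,\frac13,\frac15,\dots\}$. We write $j^\delta$ for the real root and $D^\delta$ for the corresponding Fourier multiplier. For a matrix function $A$ put $\Op(A)=\frac12(AD^\delta+D^\delta A)$. Consider the Hamiltonian system
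\begin{equation}\label{main}
i\partial_tu=D^du+\eps\Op(A(\omega t,x))u+\partial_{\bar u}H(\omega t,x,u)-\eps f(\omega t,x),
\end{equation}
where $x\in\T$ and $u\in\C^2$. Here $A$ is a smooth Hermitian $2\times2$ matrix function and $f\in C^\infty(\T^{\nu+1},\C^2)$. The density $H$ is any smooth real function on $\T^{\nu+1}\times\C^2$, which may also depend smoothly on $\eps\in[0,1]$. If $H=\mathsf m|u|^2+\eps H_1$, then \eqref{main} is an $\eps$-perturbation of a linear system whose frequencies $j^d+\mathsf m$ have multiplicity at most four.

Write the $x$-average of $A$ as $\av A=a_0\Id+\mathbf a\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the vector of Pauli matrices. We assume:

\smallskip
\noindent\textbf{(A)} $\mathbf a(\varphi)\ne0$ for all $\varphi$, and $\mathbf a/|\mathbf a|:\T^\nu\to S^2$ has nonzero degree on the $(\varphi_1,\varphi_2)$-torus.
\smallskip

This condition is $C^0$-open. For example, it holds for
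\[
iu_t=-u_{xx}+\mathsf mu-i\eps\,\mathbf a(\omega t)\cdot\boldsymbol\sigma\,u_x+\eps|u|^2u-\eps f(\omega t,x)
\]
with $\mathbf a=(\sin\varphi_1,\sin\varphi_2,1-\cos\varphi_1-\cos\varphi_2)$.

We write $\omega\in DC(\gamma,\tau)$ if $|\omega\cdot k|\ge\gamma|k|^{-\tau}$ for all $k\in\Z^\nu\setminus\{0\}$. We call $\omega$ Diophantine if this holds for some $\gamma,\tau>0$. A \emph{quasi-periodic solution} is a solution $u=U(\Omega t,x)$ with $U\in C^\infty(\T^{l+1},\C^2)$, for some $l\ge1$ and $\Omega\in\R^l$. No condition is imposed on $l$, on $\Omega$, or on the size of $U$.

\begin{theorem}\label{T1}
Assume \textup{(A)}. There is $\eps_0\in(0,1]$, independent of $H$, with the following property. For every $H$ there is a residual set $\mathcal G\subset C^\infty(\T^{\nu+1},\C^2)$ such that, for all $f\in\mathcal G$, all $\eps\in(0,\eps_0]$ and all Diophantine $\omega$, system \eqref{main} has no quasi-periodic solution.
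\end{theorem}

The forcing is chosen before $\omega$ and $\eps$, so no exclusion of parameters restores the tori. For linear systems we can say more.

\begin{theorem}\label{T2}
If $H$ is a polynomial of degree at most two in $(u,\bar u)$, then $\mathcal G$ can be chosen so that, for the same $f,\eps,\omega$, every solution $u\in C([0,\infty),L^2(\T))$ of \eqref{main} satisfies $\sup_{t\ge0}\|u(t)\|_{L^2}=\infty$.
\end{theorem}

Now let $f=0$ and $H=\bar u\cdot V(\varphi,x)u$ with $V$ Hermitian. We call \eqref{main} \emph{reducible} if $\mathcal U(\omega t)e^{-it\mathcal D}w$ is a solution for every $w\in L^2$, where $\mathcal D$ is self-adjoint with pure point spectrum, the operators $\mathcal U(\varphi)$ are unitary on $L^2$, and $\mathcal U\in C^1(\T^\nu,\mathcal L(L^2,H^{-m}))$ for some $m$.

\begin{theorem}\label{T3}
Assume \textup{(A)}. For every smooth Hermitian $V$, every $\eps\in(0,\eps_0]$ and every Diophantine $\omega$, this linear system is not reducible.
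\end{theorem}

The forcing in Theorems \ref{T1} and \ref{T2} is $C^\infty$, and we make no claim about analytic forcing. Theorem \ref{T3} needs no genericity and applies to trigonometric polynomials.

The proof has three parts.

$\bullet$ The $j$-th Fourier mode feels the large matrix $\eps j^\delta\av A$ and follows its eigenlines up to errors of high order. This gives \eqref{hom} for sections of a line bundle with nonzero Chern class. On such a bundle \eqref{hom} has no small denominators, but it has an obstruction to solvability at every energy.

$\bullet$ The absence of small denominators yields an a priori estimate for the nonlinear system. The high modes of any solution are almost as small as those of the forcing.

$\bullet$ The obstructions depend on the unknown solution and on its frequencies. A measure estimate produces one forcing that violates an obstruction for every candidate solution.

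The role of the Chern number for a slowly driven spin was found by Martin--Refael--Halperin \cite{MRH} and Crowley--Martin--Chandran \cite{CMC}, who use the field $\mathbf a$ of our example. The latter authors argue that the effect is only transient for a fixed generic finite-level system. Here infinitely many modes are present, and they approach the adiabatic limit as $|j|\to\infty$. Azimifard \cite{Az} proved a Chern class obstruction to measurable eigensections of dominated analytic cocycles. Lemma \ref{twist} below is a quantitative form of known properties of cocycles of nonzero degree and of Heisenberg nilflows \cite{ILR,FRT,FF}. In Section 3 we use an adiabatic expansion, cf.\ \cite{Ne}. We regularize the leading coefficient as in \cite{BBM} and keep an angle-dependent diagonal part as in \cite{K2}, a combination used by Sun and Yuan \cite{SY}. Section 5 uses the entropy count of \cite{KT}.

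\section{Functional setting}

\subsection{Parameters and norms}

Let $U(\Omega t,x)$ be a quasi-periodic solution. Pass to a $\Z$-basis of the group generated by the components of $\Omega$ and $\omega$. We may then assume that $\Omega$ is rationally independent and that $\omega=\Gamma\Omega$ for an integer $\nu\times l$ matrix $\Gamma$. Since $\omega$ is non-resonant, $\Gamma$ has rank $\nu$. Functions of $\varphi$ are regarded as functions of $\psi\in\T^l$ through $\varphi=\Gamma\psi$.

Fix $l,\Gamma,\gamma,\tau,R$, and consider the parameters
\begin{equation}\label{par}
|\Omega|\le R,\qquad \omega=\Gamma\Omega\in DC(\gamma,\tau),\qquad R^{-1}\le\eps\le\eps_0 .
\end{equation}
Positive constants $C,c$ may depend on these fixed data and on $A,H,d,\delta$. They never depend on $\Omega$, $\eps$, $U$, or on the mode indices $j,J$. Put
\begin{gather*}
\sigma=2\nu(d+1)+1,\qquad \sigma_1=8\sigma+16d+40,\qquad r=4l\sigma_1+l+3,\\
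\alpha=\frac{\delta}{100d},\qquad s=\frac{r+l+1}{\alpha}.
\end{gather*}
In particular $H^{\alpha s}(\T^{l+1})\subset C^r(\T^{l+1})$ and $r>d$.

All tori carry normalized measure. We write $\|\cdot\|$ for the $L^2$ norm in all variables and $\av{\cdot}$ for the average in $x$. The projection on the $x$-modes $|j|>\Lambda$ is $\Pi_{>\Lambda}$. Let $\partial_\Omega=\Omega\cdot\partial_\psi$, $D_\Omega=-i\partial_\Omega$, and
\[
|h|_p=\max_{m_1+dm_2\le p}\ \sup_x\|\partial_x^{m_1}\partial_\Omega^{m_2}h(\cdot,x)\|_{C^r(\T^l)} .
\]
Bounds in $|\cdot|_p$ are preserved by products and by composition with smooth functions.

\subsection{The homological equation on a twisted bundle}

Let $P_\pm(\varphi)$ be the spectral projections of $\av A$, and let $P$ be one of them. A \emph{section} is a function $z:\T^l\to\C^2$ with $Pz=z$.

On $\T^\nu$ one has $[P\partial_a,P\partial_b]=iF_{ab}$ on the range of $P$, where $F$ is a real closed two-form. Its integral over a coordinate two-torus is $\pm2\pi$ times the degree of $\mathbf a/|\mathbf a|$ on that torus. Choose a smooth real one-form $\theta$ such that $c_{ab}=F_{ab}+\partial_a\theta_b-\partial_b\theta_a$ is constant. Then $2\pi c_{ab}\in\Z$, and $c_{12}\neq0$ by (A).

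Fix $\xi\in\R^l$ with $\Gamma\xi=(0,1,0,\dots,0)$, and define on sections
\[
K=PD_\Omega+\theta\cdot\omega,\qquad X=-iP\partial_\xi+\theta_2 .
\]
These operators are symmetric, and
\begin{equation}\label{comm}
[K,X]=-i\kappa,\qquad \kappa=\sum_a\omega_ac_{a2}.
\end{equation}
The Diophantine condition gives $|\kappa|\ge\kappa_0>0$ for both signs, uniformly under \eqref{par}.

A function $\rho\in C^3(\T^l,\R)$ is called \emph{admissible} if
\[
\|\nabla\rho\|_{C^2}\le C_*,\qquad |\partial_\xi\rho|\le\kappa_0/2 .
\]
Its mean value is unrestricted.

\begin{lemma}\label{twist}
Let $\rho$ be admissible. For a section $g\in H^2$, the spectral measure of $g$ for $K+\rho$ has a continuous density. Denote its value at $0$ by $q_{\Omega,\rho}(g)^2$, so that its value at $E$ is $q_{\Omega,\rho-E}(g)^2$. With constants depending on $C_*$:
\begin{enumerate}
\item[(i)] $\|z\|^2\le C\|(K+\rho)z\|\,\|z\|_{H^1}$ for every section $z\in H^1$.
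\item[(ii)] $q_{\Omega,\rho}$ is a seminorm, and $q_{\Omega,\rho}(g)\le C\|g\|_{H^2}$.
\item[(iii)] For any other such pair $(\Omega',\rho')$,
\[
|q_{\Omega,\rho}(g)^2-q_{\Omega',\rho'}(g)^2|\le C\big(|\Omega-\Omega'|+\|\rho-\rho'\|_\infty\big)^{1/4}\|g\|_{H^2}^2 .
\]
\item[(iv)] If $z\in L^2$, $(K+\rho)z\in L^2$ and $0<\eta\le1$, then
\[
q_{\Omega,\rho}(g)^2\le C\big(\eta^{1/4}\|g\|_{H^2}^2+\eta\|z\|^2+\eta^{-1}\|(K+\rho)z-g\|^2\big).
\]
\end{enumerate}
\end{lemma}

The proof is in Section 6. By (iv), the equation $(K+\rho)z=g$ has no $L^2$ solution unless $q_{\Omega,\rho}(g)=0$.

\section{Regularization of the linearized operator}

\subsection{Change of gauge}

We call the case $(d,\delta)=(2,1)$ \emph{critical}. In all other cases $(d-1)/\delta\ge3$.

\begin{lemma}\label{gauge}
There are $\eps_0>0$ and a unitary matrix $G(\varphi,x;\eps)$, smooth for $0\le\eps\le\eps_0$, such that $|G-\Id|\le\frac14$ and
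\[
G^*\big(D^d+\eps\Op(A)\big)G=D^d+\Op(B)+V_0 .
\]
Here $B,V_0$ are smooth and Hermitian, $\av B=\lambda_+P_++\lambda_-P_-$, and $c\eps\le\lambda_+-\lambda_-\le1$. In the critical case $B=\av B$.
\end{lemma}

\begin{proof}
In the non-critical cases take $G=\Id$ and $B=\eps A$.

In the critical case solve $(2D+\eps A)G_0=0$ with $G_0|_{x=0}=\Id$. Then $G_0$ is unitary. For small $\eps$ we have $G_0|_{x=2\pi}=\exp(-i\pi\eps A_\eps)$, where $A_\eps(\varphi)$ is Hermitian, smooth in $(\varphi,\eps)$, and equal to $\av A$ at $\eps=0$. The matrix $G_1=G_0\exp(i\eps xA_\eps/2)$ is periodic in $x$, and
\[
G_1^*(D+\tfrac\eps2A)G_1=D+\tfrac\eps2A_\eps .
\]
Let $P^\eps_\pm$ be the spectral projections of $A_\eps$. Let $G_2$ be the unitary polar factor of $P^\eps_+P_++P^\eps_-P_-$, so that $G_2P_\pm=P_\pm^\eps G_2$. Since $D^2+\eps\Op(A)=(D+\frac\eps2A)^2-\frac{\eps^2}4A^2$, we may take $G=G_1G_2$ and $B=\eps G_2^*A_\eps G_2$.
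\end{proof}

Replace $U$ by $GU$. As the flow of $\Omega$ is minimal, a quasi-periodic solution gives a solution on $\T^{l+1}$ of
\begin{equation}\label{F}
F(U):=D_\Omega U+D^dU+\Op(B)U+\partial_{\bar u}\tilde H(U)=\tilde f,\qquad \tilde f=\eps G^*f .
\end{equation}
The function $\tilde H(u)=H(Gu)+\bar u\cdot(V_0-iG^*\omega\cdot\partial_\varphi G)u$ is real and smooth. The linearization of $F$ at $U$ is
\[
\mathcal Lv=(D_\Omega+D^d+\Op(B)+V)v+W\bar v,
\]
where $V=V^*$ and $W=W^T$ are second derivatives of $\tilde H$ at $U$.

Write $\mathbf v=(v,\bar v)$ and $\Sigma=\operatorname{diag}(\Id,-\Id)$. Then $(\mathcal Lv,\overline{\mathcal Lv})=\mathbf L\mathbf v$, where
\[
\mathbf L=\Sigma D_\Omega+\mathbf T,\qquad
\mathbf T=\begin{pmatrix}D^d+\Op(B)+V&W\\ \bar W&D^d-\Op(\bar B)+\bar V\end{pmatrix}.
\]
For each $\psi$ the operator $\mathbf T$ is symmetric on $L^2(\T,\C^4)$.

\subsection{Approximate diagonalization of the high modes}

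Fix a sign. Write $P,\lambda$ for $P_\pm,\lambda_\pm$, write $\lambda'$ for the other eigenvalue, and let $[\lambda]$ be the mean of $\lambda$. Put $y=j^\delta$.

\begin{proposition}\label{modes}
There is $k_0$, depending only on the data fixed in Section 2, with the following property. For $\gamma'>0$ let $\mathcal K$ be the compact set of all $(\Omega,\eps)$ that satisfy \eqref{par} and $|\Omega\cdot k|\ge\gamma'$ for $0<|k|\le k_0$. Let $M\ge1$ be an integer, and let $p':=p-dM/\delta\ge M+d$.

For $(\Omega,\eps)\in\mathcal K$, for any $U$ with $\|U\|_{H^s}\le R$ and $|U|_p\le C_1$, and for $|j|\ge j_0$, there are
\[
\Phi_j=\chi^{-1/2}e^{i(jx-y\beta_1-\beta_0)}S,\qquad \rho_j=j^d+y[\lambda]+\tilde\rho
\]
with the following properties.
\begin{enumerate}
\item[(a)] $S=\binom ab=SP$ is a $4\times2$ matrix function, $\chi=\av{\tr S^*\Sigma S}$, and $\tilde\rho(\psi)$ is real. All three are polynomials in $y^{-1}$ of bounded degree. Their coefficients are independent of $j$ and bounded in $|\cdot|_{p'}$. The constant term of $S$ is $\binom P0$.
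\item[(b)] $\beta_0(\psi)$ and $\beta_1(\varphi)$ are real, independent of $j$, and bounded in every $C^m$. The function $\rho_j$ is admissible.
\item[(c)] There is $\mathcal R_j$ with $\sup_\psi\|\mathcal R_j\|_{L^2_x}\le C|j|^{-M}$ such that
\begin{equation}\label{proj}
(K+\rho_j)\av{\Phi_j^*\Sigma\mathbf v}=\av{\Phi_j^*\mathbf L\mathbf v}-\av{\mathcal R_j^*\mathbf v}.
\end{equation}
\end{enumerate}
The constants $j_0$, $C$, $C_*$ may depend also on $\gamma',M,p,C_1$. If $W=0$, then $b=0$.
\end{proposition}

\begin{proof}
Let $\mathbf T_j=e^{-ijx}\mathbf Te^{ijx}$; it is $\mathbf T$ with $D$ replaced by $j+D$. For $S=SP$ and a scalar $\mu(\psi)$ put
\[
\mathcal E(S,\mu)=\Sigma\big((D_\Omega S)P-(\theta\cdot\omega)S\big)+\mathbf T_jS-\mu\Sigma S .
\]
Then $\mathcal E=\mathcal EP$, and for every section $z$,
\begin{equation}\label{id}
\mathbf L(e^{ijx}Sz)=e^{ijx}\big\{\Sigma S(K+\mu)z+\mathcal E(S,\mu)z\big\}.
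\end{equation}

\textbf{Step 1: the expansion.} For all $m\in\Z$,
\[
\Big|(j+m)^\delta-y\sum_{i=0}^M\binom\delta i\Big(\frac mj\Big)^i\Big|\le C|j|^{-M}|m|^{M+1}.
\]
This is Taylor's formula if $|m|\le|j|/2$, and a termwise bound otherwise. Let $\mathcal E'$ denote $\mathcal E$ with $(j+D)^\delta$ replaced by this Taylor polynomial. If $S$ and $\mu$ are Laurent polynomials in $y$, then so is $\mathcal E'$.

Start from $S=\binom P0$ and $\mu=j^d+y\lambda$. Then
\[
\mathcal E'=y\binom{(B-\av B)P}{0}+O(1).
\]
We improve this for $m=-1,0,\dots,M/\delta-1$ in turn. Suppose that $\mathcal E'=y^{-m}\binom{w_1}{w_2}+O(y^{-m-1})$. Define
\[
\mu_m=\tr(P\av{w_1}),\qquad a'=-(\lambda'-\lambda)^{-1}(\Id-P)\av{w_1}.
\]
Let $a''$ be the solution with zero $x$-average of
\begin{align*}
d\,Da''&=-(w_1-\av{w_1})-(B-\av B)a'&&\text{in the non-critical cases},\\
(2D+B-\lambda)a''&=-(w_1-\av{w_1})&&\text{in the critical case}.
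\end{align*}
The second equation is solvable because $|\lambda'-\lambda|\le1$. In both cases the inverse is a convolution in $x$ with an $L^2$ kernel depending smoothly on $\varphi$. It is therefore bounded in each norm $|\cdot|_p$. Now make the corrections
\begin{gather*}
\mu\to\mu+y^{-m}\mu_m,\qquad b\to b-\tfrac12y^{-m}j^{-d}w_2,\\
a\to a+y^{-m-1}a'+y^{-m}j^{1-d}a''.
\end{gather*}

At $m=-1$ we have $\av{w_1}=w_2=0$, and in the critical case also $w_1=0$. So that step changes only $a$, by $O(y^{-2})$. Hence $S=\binom P0+O(y^{-1})$ and $\mu=j^d+y\lambda+O(1)$ throughout. The relation $S=SP$ is also preserved.

After the corrections, the coefficient of $y^{-m}$ in the first component of $\mathcal E'$ is
\[
\av{w_1}+(\av B-\lambda)a'-\mu_mP=0,
\]
where we used $P\av{w_1}=\mu_mP$. In the second component, the leading operator acting on $b$ is multiplication by $2j^d$, so $w_2$ cancels. All other new terms are $O(y^{-m-1})$.

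A correction made at step $m$ enters the coefficient of $y^{-i}$, $i>m$, through an operator of order at most $d(i-m)$, if $\partial_\Omega$ is counted with order $d$. By induction, the corrections at step $m$ are bounded in $|\cdot|_{p-d(m+1)}$. Thus all coefficients of $S$ and $\mu$ are bounded in $|\cdot|_{p'}$. The remaining terms of $\mathcal E'$, and the difference $\mathcal E-\mathcal E'$, involve at most $M+d$ further derivatives. Therefore
\[
\sup_\psi\|\mathcal E(S,\mu)\|_{L^2_x}\le C|j|^{-M}.
\]

\textbf{Step 2: a real diagonal part.} We have $\chi=1+O(y^{-1})$, so $\chi\ge\frac12$ for large $|j|$. The symmetry of $\mathbf T_j$ gives
\[
\im\av{\tr S^*\mathcal E}=-\tfrac12\partial_\Omega\chi-\chi\im\mu .
\]
For a nonvanishing scalar function $h(\psi)$ we have $\mathcal E(hS,\mu+D_\Omega h/h)=h\,\mathcal E(S,\mu)$. Take $h=\chi^{-1/2}e^{-i\beta}$ with $\beta$ real. Then
\[
\mu+D_\Omega h/h=\re\mu-\partial_\Omega\beta+O(|j|^{-M}).
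\]
Put $\Phi_j=e^{ijx}hS$ and $\rho_j=\re\mu-\partial_\Omega\beta$. By \eqref{id},
\[
\mathbf L(\Phi_jz)=\Sigma\Phi_j(K+\rho_j)z+\mathcal R_jz,
\]
with $\mathcal R_j=\mathcal R_jP$ as in (c). Taking adjoints gives \eqref{proj}.

\textbf{Step 3: the choice of $\beta=y\beta_1+\beta_0$.} Solve $\omega\cdot\partial_\varphi\beta_1=\lambda-[\lambda]$ using the Diophantine condition.

The coefficient $\mu_0$ equals $\tr(P\av V)$ plus a fixed smooth function of $(\varphi,\eps,\omega)$. Its $C^r$ norm is thus bounded in terms of $R$ and the fixed data, independently of $\gamma',M,p,C_1$. Choose $k_0$ so that, for both signs, the modes $|k|>k_0$ of $\re\mu_0$ have $\partial_\xi$-derivative at most $\kappa_0/4$. Choose the trigonometric polynomial $\beta_0$ so that $\partial_\Omega\beta_0$ is the sum of the modes $0<|k|\le k_0$ of $\re\mu_0$. Then $|\partial_\xi\rho_j|\le\kappa_0/4+C|y|^{-1}$, and $\rho_j$ is admissible for large $|j|$.
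\end{proof}

\section{Iterative estimate of the high modes}

Fix $\mathcal K$ as in Proposition \ref{modes}. Let $n\ge s$ be an integer with $\alpha n\in\Z$, and put $N=(1+3\alpha)n$. In this section $(\Omega,\eps)\in\mathcal K$, $U$ solves \eqref{F}, and
\begin{equation}\label{hyp}
\|U\|_{H^s}\le R,\qquad |f|_{n/2}+\|\partial_x^Nf\|_\infty\le C_0 .
\end{equation}
Constants may depend also on $\gamma',n,C_0$. Write $\mathbf f=(\tilde f,\overline{\tilde f})$, so that $\|\Pi_{>\Lambda}\mathbf f\|\le C\Lambda^{-N}$. For $s\le p\le n$ consider the statement
\[
(\mathcal P)_p:\qquad \|\Pi_{>\Lambda}U\|\le C\Lambda^{-p}\quad\text{for all }\Lambda\ge1 .
\]

\begin{lemma}\label{step}
Assume $(\mathcal P)_p$. Then $|U|_{p/2}\le C$, and Proposition \ref{modes} applies with $p/2$ in place of $p$ and $M=\lceil12\alpha p\rceil$. For large $|j|$ put
\[
v=\Pi_{>|j|^{1-\alpha}}U,\qquad \zeta_j=\av{\Phi_j^*\Sigma\mathbf v}.
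\]
Then
\begin{gather}
\|\zeta_j\|\le C|j|^{-p},\qquad \|\zeta_j\|_{H^1}\le C|j|^{1-(1-2\alpha)p},\label{z1}\\
\big\|(K+\rho_j)\zeta_j-\av{\Phi_j^*\Pi_{>|j|/2}\mathbf f}\big\|\le C|j|^{-(1+10\alpha)p}.\label{z2}
\end{gather}
Moreover, the $x$-Fourier coefficients $U_j(\psi)$ of $U$ satisfy
\begin{equation}\label{z3}
\|PU_j\|\le C\|\zeta_j\|+C|j|^{-\delta}\sum_{|m|>|j|/2}\frac{\|U_m\|+\|U_{-m}\|}{(1+|m-j|)^2}+C|j|^{-p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Interpolation between $(\mathcal P)_p$ and the $H^s$ bound gives
\begin{equation}\label{int}
\|\Pi_{>\Lambda}U\|_{H^{\alpha s}}\le C\Lambda^{-(1-\alpha)p},\qquad\text{so}\qquad \|v\|_{H^{\alpha s}}\le C|j|^{-(1-2\alpha)p}.
\end{equation}
By dyadic summation, $\partial_x^mU$ is bounded in $C^r$ for $m\le p/2$. Equation \eqref{F} expresses $\partial_\Omega U$ through $\tilde f$ and at most $d$ space derivatives of $U$; note that $D^\delta$ maps $C^2(\T)$ to $C^0(\T)$. Induction on the number of $\partial_\Omega$-derivatives now gives $|U|_{p/2}\le C$.

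We have $p/2-dM/\delta\ge0.37p\ge M+d$. So Proposition \ref{modes} applies, and $S$ has at least $p/4$ bounded derivatives in $x$. Since $\Phi_j$ is $e^{ijx}S$ times a bounded function of $\psi$, it follows that
\begin{equation}\label{low}
\big\|\av{\Phi_j^*\Pi_{\le|j|/2}\mathbf w}\big\|\le C|j|^{-p/4}\|\mathbf w\|\qquad\text{for all }\mathbf w .
\end{equation}
Note that $p/4+(1-2\alpha)p\ge(1+10\alpha)p\ge p+1$.

Split $v=\Pi_{>|j|/2}U+\Pi_{\le|j|/2}v$. Then $(\mathcal P)_p$, \eqref{int} and \eqref{low} give the first bound in \eqref{z1}. The same splitting gives \eqref{z3}, because $S-\binom P0=O(|j|^{-\delta})$ in $C^2_x$. The second bound in \eqref{z1} follows from \eqref{int} and $\partial_\psi\Phi_j=O(|j|)$.

By Taylor's formula,
\[
\mathcal Lv=\tilde f-F(U-v)+O(|v|^2).
\]
The function $U-v$ has $x$-frequencies at most $|j|^{1-\alpha}$ and is bounded in $H^s$. By the chain rule, $\|\partial_x^mF(U-v)\|\le C_m|j|^{(1-\alpha)m}$ for all $m$. Hence $\|\Pi_{>|j|/2}F(U-v)\|=O(|j|^{-\infty})$. With \eqref{int} we obtain
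\[
\|\Pi_{>|j|/2}(\mathbf L\mathbf v-\mathbf f)\|\le C|j|^{-2(1-2\alpha)p}.
\]
In \eqref{proj}, the low modes of $\mathbf L\mathbf v$ contribute at most $C|j|^{-p/4}\|v\|_{H^d}$, by \eqref{low}. The last term of \eqref{proj} contributes at most $C|j|^{-M}\|v\|$. All three errors are $O(|j|^{-(1+10\alpha)p})$, which proves \eqref{z2}.
\end{proof}

\begin{proposition}\label{apriori}
Under \eqref{hyp}, the statement $(\mathcal P)_n$ holds.
\end{proposition}

\begin{proof}
The statement $(\mathcal P)_s$ is clear. Assume $(\mathcal P)_p$ with $p<n$. Lemma \ref{twist}(i), \eqref{z1} and \eqref{z2} give
\[
\|\zeta_j\|^2\le C|j|^{1-(1-2\alpha)p}\,|j|^{-(1+3\alpha)p}\le C|j|^{-2p-2},
\]
since $\alpha p\ge3$. This holds for both $P_+$ and $P_-$. Insert it in \eqref{z3}, square, and sum over $|j|>\Lambda$. Young's inequality for convolutions yields, for large $\Lambda$,
\[
\|\Pi_{>\Lambda}U\|\le C\Lambda^{-p-1/2}+C\Lambda^{-\delta}\|\Pi_{>\Lambda/2}U\|\le C\Lambda^{-p-\delta/2}.
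\]
For bounded $\Lambda$ this is trivial. Finitely many such steps lead to $(\mathcal P)_n$.
\end{proof}

\section{Measure estimate and proof of the theorems}

\subsection{The choice of the forcing}

From now on $P=P_+$. Let $J$ be a large perfect square, and put
\[
\mathcal I=\{2J+m\sqrt J:1\le m\le\sqrt J\}.
\]
Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\C^2$. Let $\mathcal B$ be the set of monomials $e^{ik\cdot\varphi}\mathbf e_i$ with $k\in\Z^\nu$, $|k|\le J^{d+1}$ and $i=1,2$. We consider the functions
\begin{equation}\label{g}
g=J^{-1/2}\sum_{j\in\mathcal I}g_j(\varphi)e^{ijx},\qquad g_j=\frac1{\#\mathcal B}\sum_{w\in\mathcal B}\pm w,
\end{equation}
with independent, uniformly distributed signs.

With the objects of Proposition \ref{modes}, define
\[
Y_j=\chi^{-1/2}e^{i(y\beta_1+\beta_0)}\av{Ga}^*,\qquad q_j=q_{\Omega,\rho_j}.
\]
Then $Y_j=PY_j$, $\|Y_j\|_{C^2}\le CJ^2$ and $\|Y_jg_j\|_{H^2}\le CJ^{2d+4}$. Distinct points of $\mathcal I\cup(-\mathcal I)$ are at least $\sqrt J$ apart. So, if $S$ has $m$ bounded $x$-derivatives, then uniformly in $\psi$
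\begin{equation}\label{cross}
\av{\Phi_j^*(G^*g,\overline{G^*g})}=J^{-1/2}Y_jg_j+O(J^{-m/2}),\qquad j\in\mathcal I .
\end{equation}

\begin{lemma}\label{choice}
Fix $\gamma',M,p,C_1$ as in Proposition \ref{modes}. For every large $J$ the signs in \eqref{g} can be chosen so that
\[
\max_{j\in\mathcal I}q_j(Y_jg_j)\ge J^{-\sigma}
\]
simultaneously for all triples $(\Omega,\eps,U)$ allowed in that proposition.
\end{lemma}

\begin{proof}
\textbf{Step 1: one mode.} Fix a triple and $j\in\mathcal I$. The matrix
\[
Z=e^{-iy\beta_1}Y_j=e^{i\beta_0}P\av G^*+O(J^{-\delta})
\]
is bounded in $C^2$ and has norm at least $\frac12$ everywhere. Hence $z_0=Z\mathbf e_i$ satisfies $\|z_0\|^2\ge\frac18$ for some $i$.

Put $E_j=j^d+y[\lambda]$. Then $\|(K+\rho_j-E_j)z_0\|\le C$. By Chebyshev's inequality, the spectral density of $z_0$ is at least $c$ at some point of $[E_j-C,E_j+C]$. By Lemma \ref{twist}(iii), it is at least $c/2$ on an interval $I$ of length $c'$ containing that point.

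Since $\nu\ge2$, the pigeonhole principle gives $k'\ne0$ with $|k'|\le C$ and $|\omega\cdot k'|\le c'$. The Diophantine condition gives $|\omega\cdot k'|\ge c''$. So some multiple $k$ of $k'$, with $|k|\le CJ^d$, satisfies $-\omega\cdot k\in I$. For $h=e^{i(k\cdot\varphi-y\beta_1)}\mathbf e_i$ we get
\[
q_j(Y_jh)^2=q_j(e^{ik\cdot\varphi}z_0)^2=q_{\Omega,\rho_j+\omega\cdot k}(z_0)^2\ge c/2 .
\]

The function $h$ depends only on $\varphi$, and $\|h\|_{C^m}\le C_mJ^{dm}$ for all $m$. Its Fourier coefficients have modulus at most one, and the part with frequencies above $J^{d+1}$ is $O(J^{-\infty})$ in $C^2$. Since $q_j$ is a seminorm, $q_j(Y_jw)\ge c/\#\mathcal B$ for some $w\in\mathcal B$.

Fix all signs except that of $w$. By the triangle inequality, at least one of the two remaining choices gives
\[
q_j(Y_jg_j)\ge c(\#\mathcal B)^{-2}\ge3J^{-\sigma}.
\]
The $g_j$ are independent. Hence, for a fixed triple,
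\begin{equation}\label{prob}
\mathbb P\Big(\max_{j\in\mathcal I}q_j(Y_jg_j)<3J^{-\sigma}\Big)\le2^{-\sqrt J}.
\end{equation}

\textbf{Step 2: counting the triples.} The family $(q_j,Y_j)_{j\in\mathcal I}$ is determined by $\Omega$, $[\lambda]$ and a fixed finite list of functions on $\T^l$. These are $\beta_0,\beta_1$ and the coefficients of $\chi$, $\av{Ga}$ and $\tilde\rho$. All of them are bounded in $C^r$.

Truncate their Fourier series at $|k|\le J^{1/(4l)}$. By the choice of $r$, the error in $C^2$ is $o(J^{-\sigma_1})$. Record the $O(J^{1/4})$ remaining coefficients, together with $\Omega$ and $[\lambda]$, to precision $J^{-\sigma_1-1}$. This divides the triples into at most $\exp(CJ^{1/4}\log J)$ classes. Two triples in the same class satisfy
\[
|\Omega-\Omega'|+\|\rho_j-\rho_j'\|_\infty\le CJ^{1-\sigma_1},\qquad \|Y_j-Y_j'\|_{C^2}\le CJ^{3-\sigma_1}.
\]
Lemma \ref{twist}(ii),(iii) and the choice of $\sigma_1$ give
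\begin{align*}
q_j'(Y_j'g_j)&\le q_j'(Y_jg_j)+CJ^{2d+5-\sigma_1},\\
q_j'(Y_jg_j)^2&\le q_j(Y_jg_j)^2+CJ^{-2\sigma-1}.
\end{align*}
Thus $q'_j(Y'_jg_j)\ge3J^{-\sigma}$ implies $q_j(Y_jg_j)\ge J^{-\sigma}$ for large $J$.

Select one triple in each class and apply \eqref{prob}. The lemma follows, because $\exp(CJ^{1/4}\log J)\,2^{-\sqrt J}<1$ for large $J$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\mathcal F$ be the set of smooth $f$ for which \eqref{F} has a solution with $\|U\|_{H^s}\le R$ for some $(\Omega,\eps)\in\mathcal K$. This set is closed, by the compactness of $\mathcal K$ and Rellich's theorem. Let $l,\Gamma,\gamma,\tau,R,\gamma'$ run over countably many values. The corresponding sets $\mathcal F$ cover all $f$ that admit a quasi-periodic solution for some $\eps\in(0,\eps_0]$ and some Diophantine $\omega$. By Baire's theorem, it suffices to prove that $\mathcal F$ has empty interior.

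Fix a smooth $f_0$ and an integer $m$. Choose $n,N$ as in Section 4 with $N>(d+1)m$. Let
\[
f=f_0+J^{-N}g,
\]
with $g$ of the form \eqref{g}. Then $f\to f_0$ in $C^m$ as $J\to\infty$. We have $\|\partial_x^Ng\|_\infty\le(3J)^N$ and
\[
|g|_{n/2}\le CJ^{3n/4+(d+1)r}\le CJ^n .
\]
So the bound on $f$ in \eqref{hyp} holds with $C_0$ independent of $J$ and of the signs.

By Proposition \ref{apriori} and Lemma \ref{step}, every solution with $\|U\|_{H^s}\le R$ satisfies $|U|_{n/2}\le C_1$. Here $C_1$ is also independent of $J$ and of the signs. Choose the signs by Lemma \ref{choice}, with this $C_1$, with $p=n/2$ and with $M=12\alpha n$.

Suppose that $f\in\mathcal F$, with solution $U$, and let $j\in\mathcal I$. The $x$-frequencies of $g$ exceed $2J$, while $j/2\le3J/2$. Since $G$ and $f_0$ are smooth,
\[
\Pi_{>j/2}\tilde f=\eps J^{-N}G^*g+O(J^{-\infty}).
\]
Put $z=\eps^{-1}J^{N+1/2}\zeta_j$. From \eqref{z1} and \eqref{z2} with $p=n$, and from \eqref{cross}, we get
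\[
\|z\|\le CJ^{1/2+3\alpha n},\qquad \|(K+\rho_j)z-Y_jg_j\|\le CJ^{1/2-7\alpha n}.
\]
Lemma \ref{twist}(iv) with $\eta=J^{-8\alpha n}$ gives
\[
q_j(Y_jg_j)^2\le CJ^{4d+8-2\alpha n}\qquad\text{for all }j\in\mathcal I .
\]
Since $\alpha n>\sigma_1$, this contradicts Lemma \ref{choice} for large $J$. Hence $f\notin\mathcal F$. \qed

\subsection{Proof of Theorem \ref{T2}}

Take $l=\nu$ and $\Gamma=\Id$. Now $V$ and $W$ are smooth and independent of $U$, and \eqref{F} reads $\mathcal LU=\tilde f-F(0)$.

Let $u$ be a bounded solution, written in the gauge of Lemma \ref{gauge}. Along a sequence $T\to\infty$, the averages
\[
\frac1T\int_0^T\re\big(u(t),h(\omega t)\big)_{L^2_x}\,dt
\]
converge for every smooth $h$. By equidistribution the limit is bounded by $C\|h\|$. It therefore equals $\re(U,h)$ for some $U\in L^2(\T^{\nu+1})$. The function
\[
\re\big(u(t),(\mathcal Lh)(\omega t)\big)-\re\big((\tilde f-F(0))(\omega t),h(\omega t)\big)
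\]
is the time derivative of a bounded function. Hence $U$ solves \eqref{F} in distributions.

Let $\mathcal F'$ be the set of $f$ that admit such a solution with $\|U\|\le R$ for some $(\Omega,\eps)\in\mathcal K$. It is closed by weak compactness. As before, it suffices to show that it has empty interior.

Let $f=f_0+J^{-N}g$, with $N$ an arbitrary large integer. Apply Proposition \ref{modes} and Lemma \ref{choice} at the function $0$, with $M$ as large as we wish. The amplitude $S$ is now smooth. If $U$ is a solution, then $z=\eps^{-1}J^{N+1/2}\av{\Phi_j^*\Sigma(U,\bar U)}$ satisfies
\[
\|z\|\le CJ^{N+1/2},\qquad \|(K+\rho_j)z-Y_jg_j\|\le CJ^{N+1/2-M},
\]
by \eqref{proj} and \eqref{cross}. Lemma \ref{twist}(iv) with $\eta=J^{-M}$ gives
\[
q_j(Y_jg_j)^2\le C\big(J^{4d+8-M/4}+J^{2N+1-M}\big).
\]
For large $M$ and $J$ this contradicts Lemma \ref{choice}. \qed

\subsection{Proof of Theorem \ref{T3}}

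Again $l=\nu$ and $\Gamma=\Id$. Since $W=0$, the operator $\mathcal L$ is complex linear and $b=0$. We keep only the first block of $\Phi_j$ and $\mathcal R_j$. Then $\av{\tr\Phi_j^*\Phi_j}=1$.

Suppose that the system is reducible. Let $w_i$ be an orthonormal eigenbasis of $\mathcal D$, with eigenvalues $E_i$. The functions $U^i=G^*\mathcal U(\varphi)w_i$ solve $\mathcal LU^i=E_iU^i$. For each $\varphi$ they form an orthonormal basis of $L^2(\T,\C^2)$. By \eqref{proj}, the sections $z_i=\av{\Phi_j^*U^i}$ satisfy
\[
(K+\rho_j-E_i)z_i=-\av{\mathcal R_j^*U^i}.
\]
Parseval's identity and the $C^1$ bound on $\mathcal U$ give
\[
\sum_i\|z_i\|^2=1,\qquad \sum_i\|\av{\mathcal R_j^*U^i}\|^2\le C|j|^{-2M},\qquad \sum_i\|z_i\|_{H^1}^2\le C|j|^{2m+2}.
\]
Apply Lemma \ref{twist}(i) with $\rho_j-E_i$, sum over $i$, and use the Cauchy--Schwarz inequality. We obtain $1\le C|j|^{m+1-M}$. This is false for $M>m+1$ and large $|j|$. \qed

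\section{A technical lemma}

\begin{proof}[Proof of Lemma \ref{twist}]
By \eqref{comm},
\begin{equation}\label{comm2}
[K+\rho,X]=-i(\kappa-\partial_\xi\rho).
\end{equation}
The function $\kappa-\partial_\xi\rho$ has constant sign and modulus at least $\kappa_0/2$. Pairing \eqref{comm2} with a smooth section $z$ gives
\[
\tfrac12\kappa_0\|z\|^2\le2\|(K+\rho)z\|\,\|Xz\| .
\]
Statement (i) follows by density.

The operator $i(K+\rho)$ generates the unitary group $T_t$ of parallel transport along the flow $\psi+t\Omega$, multiplied by a phase. This group preserves $C^1$ sections, so $K+\rho$ is essentially self-adjoint on smooth sections. For scalar functions $h$ we have $T_thT_{-t}=h(\cdot+t\Omega)$. Integrating \eqref{comm2}, we get
\begin{equation}\label{heis}
T_tXT_{-t}=X+t\,m_t,\qquad m_t=\kappa-\frac1t\int_0^t\partial_\xi\rho(\cdot+t'\Omega)\,dt' .
\end{equation}
The functions $1/m_t$ are bounded in $C^2$, uniformly in $t$. The same computation for the covariant derivatives in the other directions gives $\|T_tg\|_{H^1}\le C(1+|t|)\|g\|_{H^1}$.

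By \eqref{heis}, for sections $g,g'\in H^2$,
\[
t\,(T_tg,g')=\big(T_tXg,\ g'/m_t\big)-\big(T_tg,\ X(g'/m_t)\big).
\]
Applying this identity twice, we obtain
\[
|(T_tg,g)|\le C(1+t^2)^{-1}\|g\|_{H^2}^2 .
\]
Hence the spectral measure of $g$ has a continuous density, and
\[
q_{\Omega,\rho}(g)^2=\frac1{2\pi}\int_\R(T_tg,g)\,dt .
\]
The right side is a non-negative Hermitian form in $g$. This proves (ii).

Put $\Delta=|\Omega-\Omega'|+\|\rho-\rho'\|_\infty$. Duhamel's formula and the $H^1$ bound give $\|(T_t-T_t')g\|\le C\Delta(1+t^2)\|g\|_{H^1}$. Statement (iii) follows from
\[
\int_\R\min\big(\Delta(1+t^2),\,(1+t^2)^{-1}\big)\,dt\le C\Delta^{1/4}.
\]

Finally, let $\Theta$ be the spectral projection of $K+\rho$ on $[-\eta,\eta]$, and put $e=(K+\rho)z-g$. By (iii), applied to $\rho-E$ with $|E|\le\eta$,
\[
2\eta\big(q_{\Omega,\rho}(g)^2-C\eta^{1/4}\|g\|_{H^2}^2\big)\le\|\Theta g\|^2\le2\eta^2\|z\|^2+2\|e\|^2 .
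\]
This is (iv).
\end{proof}

\end{document}
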